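\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Pow}{\mathcal P}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\ZFC}{\mathsf{ZFC}}

\title{Good $\Sigma_1$-wellorderings in $L[U]$, by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\"ucke and Schlicht determined the cardinals $\kappa$ of $L[U]$ for which $\Pow(\kappa)$ has a good $\Sigma_1(\kappa)$-wellordering. We give a short proof of their theorem that uses no core model theory. An ordinal is moved at only finitely many steps of the iteration of $U$. If a cardinal $\kappa$ above the measurable is moved at the first step, then counting these steps gives a $\Sigma_1(\kappa)$ definition of $U$.
\end{abstract}

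\maketitle

\section{Introduction}

A class is $\Sigma_1(\kappa)$ if it is definable by a $\Sigma_1$ formula whose only parameter is $\kappa$. A wellordering $\lhd$ of $\Pow(\kappa)$ is a \emph{good $\Sigma_1(\kappa)$-wellordering}, or simply \emph{good}, if its set of proper initial segments
\[
I(\lhd)=\bigl\{\{x : x\lhd y\} : y\subseteq\kappa\bigr\}
\]
is $\Sigma_1(\kappa)$. We prove the main theorem of \cite{LS} in full.

\begin{mainthm}[L\"ucke--Schlicht]
Assume $V=L[U]$, where $U$ is a normal measure on $\delta$, and let $\kappa$ be an infinite cardinal. Then $\Pow(\kappa)$ has a good $\Sigma_1(\kappa)$-wellordering if and only if either $\omega<\kappa<\delta$, or $\kappa\in\{\nu,\nu^+\}$ for some cardinal $\nu$ of cofinality $\delta$.
\end{mainthm}

\subsection*{Previous work}
The only earlier proof I know is the original one \cite[Theorem 1.5]{LS}. Later papers \cite{LM,Sch} prove further non-definability results, and \cite[\S3]{Sch} quotes this characterization from \cite{LS}. Most of the work in \cite{LS} goes into constructing the wellorderings, which takes three arguments.
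\begin{itemize}
\item For singular $\kappa$ of cofinality $\delta$, a $\Sigma_1(\kappa)$ definition of $U$ is verified by computing the cofinality of $\kappa$ in the iterates of $L[U]$ \cite[Lemma 3.1]{LS}.
\item For $\kappa=\nu^+$, a second definition of $U$ is verified by a transfinite induction that follows $\nu$, its cofinality and its successor through the iteration \cite[Lemma 3.2]{LS}.
\item For $\omega<\kappa\le\delta$, the proof uses the Dodd--Jensen core model and Koepke's theory of short core models \cite[\S2]{LS}.
\end{itemize}

\subsection*{What is new}
We replace the first two arguments by one counting argument, Proposition~\ref{moved}. It treats all cardinals $\kappa>\delta$ moved by the ultrapower embedding at once, including $\delta^+$. Like \cite{LS}, it uses Kunen's classification of the models $L[F]$. It needs no case distinction, no induction along the iteration, and no computation of cardinals or cofinalities in the iterates. It also determines the effect of an additional ordinal parameter (Corollary~\ref{parameter}).

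We replace the third argument by a direct use of the comparison method of Kunen and Silver \cite{Ku70,Si}, which removes core models from the proof. As in \cite{LS,LSS}, the uncountable parameter serves to certify iterability. The non-existence half follows \cite[Lemmas 1.2 and 1.3]{LS}, in shortened form. We do not treat the companion theorem of \cite{LS} on two measurable cardinals.

\section{Classical background}

Assume $V=L[U]$ throughout. Let $N_\gamma=L[U_\gamma]$ be the $\gamma$th iterated ultrapower of $V$ by $U$, with measure $U_\gamma$ on $\delta_\gamma$ and iteration maps $j_{\beta,\gamma}\colon N_\beta\to N_\gamma$. These models are well-founded, and the $\delta_\gamma$ are strictly increasing. Put $j=j_{0,1}$. Recall that $N_1$ is closed under $\delta$-sequences, and that a measure never belongs to its own ultrapower.

Write $<_F$ for the canonical wellordering of $L[F]$. Each $L_\alpha[F]$ is an initial segment of it. The set $L_\alpha[F]$ and its ordering are $\Sigma_1$ functions of $\alpha$ and $F$, and they depend only on $F\cap L_\alpha[F]$.

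A \emph{premouse at $\varepsilon$} is a pair $(M,F)$ such that $F\in M=L_\alpha[F]$ for some $\alpha$, and $M$ satisfies $\ZFC^-$ (with Collection) and ``$F$ is a normal measure on $\varepsilon$''. This is a $\Sigma_1$ property of $M,F,\varepsilon$. For example, $(L_\lambda[U],U)$ is a premouse for all large regular $\lambda$. A \emph{mouse} is a premouse all of whose iterated ultrapowers $(M_\gamma,F_\gamma)$ are well-founded. These are ordinary ultrapowers, with fully elementary maps.

We use the following textbook results. For (A) and (B), due to Gaifman and Kunen, see \cite[\S\S19--20]{Ka}.

\begin{enumerate}
\item[(A)] A premouse is a mouse if its measure is countably complete in $V$, or if its first $\omega_1$ iterates are well-founded.

\item[(B)] Let $(M,F)$ be a mouse at $\varepsilon$. For $\gamma>0$, the map $M\to M_\gamma$ has critical point $\varepsilon$, and $M$ and $M_\gamma$ have the same subsets of $\varepsilon$. If $\theta>|M|$ is regular, then $F_\theta=C_\theta\cap M_\theta$, where $C_\theta$ is the club filter on $\theta$.

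\item[(C)] (Kunen \cite{Ku70}; see \cite[Theorems 20.10 and 20.12]{Ka}.) Suppose that $F\in L[F]$ and $G\in L[G]$ are normal measures in these models, on ordinals $\varepsilon\le\varepsilon'$ respectively. Then $(L[G],G)$ is a possibly trivial iterate of $(L[F],F)$.

It follows that \emph{every such $F$ is some $U_\gamma$}. Indeed, $V$ contains $F$, so it is not a nontrivial iterate of $L[F]$.

\item[(D)] (Silver; see \cite[Theorem 20.3]{Ka}.) GCH holds in $L[U]$.

\item[(E)] Every $\Sigma_1(\omega)$ relation on $\Pow(\omega)$ is $\Sigma^1_2$ \cite[Lemma 25.25]{Je}. If there is a measurable cardinal, then all $\Sigma^1_2$ sets have the Baire property (Solovay; see \cite[Corollary 14.3]{Ka}), so no wellordering of $\Pow(\omega)$ is $\Sigma^1_2$.
\end{enumerate}

\section{Cardinals above $\delta$}

We show that for $\kappa>\delta$ a good wellordering exists exactly when $j(\kappa)>\kappa$.

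The first lemma is folklore; compare \cite{Ku73} and \cite[\S2]{Sch}. Facts of this kind are used in \cite{BL,Sch} to prove non-definability. Here we use one to produce a definition.

\begin{lemma}\label{finite}
For each ordinal $\kappa$, there are only finitely many $\gamma$ with $j_{\gamma,\gamma+1}(\kappa)>\kappa$.
\end{lemma}

\begin{proof}
Suppose that $\gamma_0<\gamma_1<\cdots$ are such stages, and let $\theta$ be their supremum. For each $n$ we have $j_{\gamma_n,\gamma_{n+1}}(\kappa)\ge j_{\gamma_n,\gamma_n+1}(\kappa)>\kappa$. Applying $j_{\gamma_{n+1},\theta}$ gives $j_{\gamma_n,\theta}(\kappa)>j_{\gamma_{n+1},\theta}(\kappa)$. This is an infinite descending sequence of ordinals.
\end{proof}

\begin{proposition}\label{moved}
If $\kappa>\delta$ is a cardinal and $j(\kappa)>\kappa$, then $\{U\}$ is $\Sigma_1(\kappa)$, and the restriction of $<_U$ to $\Pow(\kappa)$ is good.
\end{proposition}

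\begin{proof}
Call $(\varepsilon,F)$ a \emph{candidate} if there are
\begin{enumerate}
\item a premouse $(M,F)$ at $\varepsilon$ with $\varepsilon<\kappa\in M$, and
\item a sequence $\langle f_\alpha:\alpha\le\kappa\rangle$ of functions $f_\alpha\colon\varepsilon\to\kappa$ in $M$ such that $\{i:f_\alpha(i)<f_\beta(i)\}\in F$ whenever $\alpha<\beta\le\kappa$.
\end{enumerate}
Being a candidate is $\Sigma_1(\kappa)$. The pair $(\delta,U)$ is a candidate: since $\kappa<j(\kappa)$, we can let $f_\alpha\colon\delta\to\kappa$ represent $\alpha$ in the ultrapower, and take $M=L_\lambda[U]$ for a large regular $\lambda$.

Let $(\varepsilon,F)$ be any candidate, with witnesses as above. The usual condensation argument shows that every $x\subseteq\varepsilon$ in $L[F]$ belongs to $M$. Namely, for a large regular $\lambda$, take $X\prec L_\lambda[F]$ of size less than $\kappa$ with $(\varepsilon+1)\cup\{x,F\}\subseteq X$. The transitive collapse fixes every subset of $\varepsilon$ in $X$, so its range is $L_\beta[F]$ for some $\beta<\kappa$. Thus $x\in L_\kappa[F]\subseteq M$.

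Sequences of at most $\varepsilon$ subsets of $\varepsilon$ are coded by subsets of $\varepsilon$, so $F$ is still a normal measure in $L[F]$. By (C), $(\varepsilon,F)=(\delta_\gamma,U_\gamma)$ for some $\gamma$. The functions $f_\alpha$ lie in $N_\gamma$ and represent an increasing $(\kappa+1)$-sequence of ordinals below $j_{\gamma,\gamma+1}(\kappa)$. Hence $j_{\gamma,\gamma+1}(\kappa)>\kappa$.

By Lemma~\ref{finite}, the number $n$ of candidates is finite. Any list of $n$ distinct candidates contains them all, and $(\delta,U)$ has the least first coordinate. Therefore $F=U$ if and only if
\[
\text{there are candidates }(\varepsilon_1,G_1),\dots,(\varepsilon_n,G_n)
\text{ with }\varepsilon_1<\dots<\varepsilon_n\text{ and }F=G_1 .
\]
The number $n$ is written into this $\Sigma_1$ formula, so its only parameter is $\kappa$.

Finally, $A$ is a proper initial segment of $(\Pow(\kappa),<_U)$ if and only if
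\[
A=\{x\in L_\alpha[U] : x\subseteq\kappa,\ x<_U y\}
\]
for some $\alpha$ and some $y\subseteq\kappa$ in $L_\alpha[U]$. This is $\Sigma_1$ in $\kappa$ and $U$, hence $\Sigma_1(\kappa)$.
\end{proof}

\begin{proposition}\label{fixed}
If $\kappa>\delta$ is a cardinal and $j(\kappa)=\kappa$, then $\Pow(\kappa)$ has no good wellordering.
\end{proposition}

\begin{proof}
Suppose that $\lhd$ is good, and put $I=I(\lhd)$. The $\Sigma_1(\kappa)$ definition of $I$ defines $j(I)$ in $N_1$, so $j(I)\subseteq I$ by upward absoluteness. Inclusion wellorders $I$ in some type $\tau$, and it wellorders $j(I)$ in type $j(\tau)\ge\tau$. So $j(I)$ is cofinal in $I$, and $\bigcup I=\bigcup j(I)\subseteq N_1$.

The set $\bigcup I$ contains every subset of $\kappa$ except the $\lhd$-last one, if there is one. Taking complements, we get $\Pow(\kappa)\subseteq N_1$. But $2^\delta=\delta^+\le\kappa$, so $U$ is coded by a subset of $\kappa$. Thus $U\in N_1$, a contradiction.
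\end{proof}

The cardinals moved by $j$ are identified by a standard GCH computation.

\begin{lemma}\label{arithmetic}
A cardinal $\kappa>\delta$ is moved by $j$ if and only if $\kappa\in\{\nu,\nu^+\}$ for some cardinal $\nu$ of cofinality $\delta$.
\end{lemma}

\begin{proof}
Recall that $|j(\alpha)|\le|\alpha|^\delta$, and that a limit ordinal $\alpha$ satisfies $j(\alpha)=\sup j[\alpha]$ if and only if $\cof\alpha\ne\delta$.

Let $\nu$ be a cardinal of cofinality $\delta$, so that $j(\nu)>\nu$. As $\nu$ is $\delta$ or singular, it is a strong limit by GCH. So $j(\nu)$ is a strong limit in $N_1$. Since $N_1$ contains all functions from $\delta$ to $\nu$,
\[
\nu^+\le\nu^\delta\le(\nu^\delta)^{N_1}<j(\nu)<j(\nu^+).
\]
Thus $\nu$ and $\nu^+$ are both moved.

Now suppose that $\kappa>\delta$ is not of this form. If $\kappa$ is the successor of a cardinal of cofinality less than $\delta$, let $\mu$ be that cardinal. Otherwise let $\mu=\kappa$. Then $\mu>\delta$ and $\cof\mu\ne\delta$, and $\mu$ is a limit cardinal or the successor of a cardinal of cofinality greater than $\delta$. By GCH, $|\alpha|^\delta<\mu$ for all $\alpha<\mu$. Hence $j(\mu)=\sup j[\mu]=\mu$ and $j(\mu^+)=(\mu^+)^{N_1}\le\mu^+$. So $j(\kappa)=\kappa$.
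\end{proof}

\section{Uncountable cardinals up to $\delta$}

\begin{proposition}\label{small}
If $\kappa$ is a cardinal with $\omega<\kappa\le\delta$, then $\Pow(\kappa)$ has a good wellordering.
\end{proposition}

\begin{proof}
Call a mouse \emph{high} if it is a mouse at some $\varepsilon>\kappa$. Since $\kappa\ge\omega_1$, (A) shows that a premouse is a mouse if and only if it has an iteration of length $\kappa$ consisting of transitive models. The ultrapower and direct limit clauses describing such an iteration use only bounded quantifiers and satisfaction in sets. So being a high mouse is $\Sigma_1(\kappa)$.

For a high mouse, let $W(M,F)$ be the wellordered set $(\Pow(\kappa)\cap M,<_F)$. Iteration does not change $W(M,F)$. Indeed, by (B) the iterates have the same subsets of $\kappa$ and the iteration maps fix these subsets, and by elementarity the maps preserve their order.

Given two high mice, take a regular $\theta$ greater than both their cardinalities. By (B), their $\theta$th iterates are both levels of $L[C_\theta]$, ordered by $<_{C_\theta}$. So one of the two associated wellordered sets is an initial segment of the other.

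For large regular $\lambda$, the premouse $(L_\lambda[U],U)$ contains $\Pow(\kappa)$ and is a mouse by (A). Its first iterate $(M^*,F^*)$ is a high mouse containing $\Pow(\kappa)$. Write $W(M^*,F^*)=(\Pow(\kappa),\lhd)$. By the previous paragraph, every $W(M,F)$ is an initial segment of $(\Pow(\kappa),\lhd)$. Therefore $A\in I(\lhd)$ if and only if $A$ is a proper initial segment of $W(M,F)$ for some high mouse $(M,F)$. This is $\Sigma_1(\kappa)$.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of the Theorem]
For $\kappa=\omega$ we must show that no wellordering $\lhd$ of $\Pow(\omega)$ is good. A good one would be a $\Sigma_1(\omega)$ relation, because for $x,y\subseteq\omega$ we have $x\lhd y$ if and only if some $A\in I(\lhd)$ contains $x$ but not $y$. This contradicts (E).

For $\omega<\kappa\le\delta$, a good wellordering exists by Proposition~\ref{small}, and the condition in the theorem holds (take $\nu=\delta$ if $\kappa=\delta$).

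For $\kappa>\delta$, Propositions~\ref{moved} and~\ref{fixed} show that a good wellordering exists if and only if $j(\kappa)>\kappa$. By Lemma~\ref{arithmetic}, this is the condition in the theorem.
\end{proof}

The counting argument does not depend on the form of the moved ordinal, so it gives a little more.

\begin{corollary}\label{parameter}
For a cardinal $\kappa>\delta$ and any ordinal $\xi$, the following are equivalent:
\begin{enumerate}
\item[(a)] $j$ moves $\kappa$ or $\xi$;
\item[(b)] $\{U\}$ is $\Sigma_1(\kappa,\xi)$;
\item[(c)] $\Pow(\kappa)$ has a wellordering $\lhd$ such that $I(\lhd)$ is $\Sigma_1(\kappa,\xi)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $j$ moves $\kappa$, then (b) holds by Proposition~\ref{moved}. If $j$ moves $\xi$, repeat that proof with $\xi$ in place of $\kappa$ in clause (2), leaving clause (1) unchanged, and apply Lemma~\ref{finite} to $\xi$. The last paragraph of that proof shows that (b) implies (c). If $j$ fixes both parameters, the proof of Proposition~\ref{fixed} refutes (c).
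\end{proof}

\end{document}
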